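# A short proof of stability for sum-free subsets of the square grid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Wang, Wilkes and Yang proved that every sum-free subset of $[n]^2$ of size $(\frac35-o(1))n^2$ lies in the stripe $\frac45n-o(n)\le x+y\le\frac85n+o(n)$. We give a short, self-contained proof. It reproves the Elsholtz–Rackham bound $\frac35n^2+O(n)$ along the way, and it gives the optimal square-root rate of stability.

## 1. Introduction

Write $[n]=\{1,\dots,n\}$. A set $S$ is *sum-free* if there are no $p,q\in S$, equal or not, with $p+q\in S$.

### Previous results

Cameron [1] showed that the largest sum-free subset of $[n]^2$ has asymptotic density between $3/5$ and $1/\sqrt e$. The lower bound comes from the stripe $\frac45n\le x+y<\frac85n$. Elsholtz and Rackham [2] proved that the maximum size is $\frac35n^2+O(n)$, and asked for the structure of sets of nearly this size. Liu, Wang, Wilkes and Yang answered their question.

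**Theorem A** ([5, Theorem 1.2]). *For every $\gamma>0$ there are $\delta>0$ and $n_0$ such that, for $n>n_0$, every sum-free $S\subseteq[n]^2$ with $|S|>(\frac35-\delta)n^2$ satisfies*
$$S\subseteq\left\{(x,y):\ \tfrac45n-\gamma n\le x+y<\tfrac85n+\gamma n\right\}.$$

The proof in [5] starts from the case analysis of [2], which leaves two types of sets. It locates an upper boundary line for each type by Lagrange multipliers. A further geometric argument finds a point of $S$ near $(\frac45n,\frac45n)$. Finally, points below the stripe are excluded by computing the area of an overlap that has nine possible shapes. No dependence of $\gamma$ on $\delta$ is stated.

Later, Lepsveridze and Sun [4] found the maximum density in $[n]^3$ and $[n]^4$ by linear programming duality. An early version of their paper also reproves the planar bound, using a weight function and numerical computations. Keevash and Lim [3] extended the method to all dimensions. The main theorems of these papers concern the maximum size, and I know of no proof of Theorem A other than the original one.

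### What is new

We give a much shorter proof of the following stronger statement.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $n\ge1$ and $\delta\ge0$, and put $\varepsilon=\delta+1/n$. If $S\subseteq[n]^2$ is sum-free and $|S|\ge(\frac35-\delta)n^2$, then every $(x,y)\in S$ satisfies*
$$\left(\tfrac45-C\sqrt\varepsilon\right)n\ \le\ x+y\ \le\ \left(\tfrac85+C\sqrt\varepsilon\right)n .$$

Theorem A follows by choosing $\delta$ and $n_0$ with $C\sqrt{\delta+1/n_0}<\gamma$. The square root is best possible (Section 3).

The proof has two new ingredients.

* **One counting inequality** (Step 2). We fold $S$ into a stripe. A sumset estimate shows that the points which cannot be folded force about twice as many holes in the stripe. This bounds both $|S|$ and the number of holes, with no division into types.
* **A descent** (Step 4). A point of $S$ well below the stripe forces another one a fixed distance to its left, which cannot go on. This replaces both the search for a point near $(\frac45n,\frac45n)$ and the nine overlap computations.

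Several ideas are borrowed. The hyperbola estimate in Step 1 is Cameron's [1]. The use of the convex hull, of reflection through its boundary points, and of the two triangles containing our sets $A$ and $B$ goes back to [2]. A translation is combined with a reflection in the last step of [5], as it is in ours.

We use no result from these papers, only the following two elementary facts.

**(F1)** A convex polygon in $[0,n]^2$ contains $\text{area}+O(n)$ integer points, whichever boundary points are counted. Indeed, only $O(n)$ unit cells meet its boundary.

**(F2)** If $A,B\subset\mathbb R^2$ are finite and nonempty, then $|A+B|\ge|A|+|B|-1$. Indeed, in the lexicographic order, $(\min A)+B$ and $A+(\max B)$ share only the point $\min A+\max B$.

## 2. Proof of Theorem 1

All implied constants are absolute. We may assume that $\varepsilon$ is smaller than a suitable absolute constant, since otherwise the theorem is trivial for large $C$. The coordinates of a point $z$ are written $z_1,z_2$.

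### Step 1. Choosing a stripe

Let $(an,bn)$ maximise the product $xy$ over the convex hull of $S$. Thus $0<a,b\le1$. We first check that
$$ab>\tfrac12. \tag{1}$$

Let $p$ maximise $xy$ over $S$ itself, and write $p_1p_2=tn^2$, so that $t\le ab$. The number of points of $[n]^2$ with $xy\le tn^2$ is at most the area of the corresponding part of $[0,n]^2$, which is $(t+t\ln\frac1t)n^2$. These points include $S$. They also include the box $[p_1-1]\times[p_2-1]$, which has at least $tn^2-2n$ points. At least half of this box is missing from $S$, because $z$ and $p-z$ are never both in $S$. Hence
$$|S|\le\left(\tfrac t2+t\ln\tfrac1t\right)n^2+n .$$
The bracket is increasing on $(0,\frac12]$ and is less than $0.597$ at $t=\frac12$. As $\varepsilon$ is small, this forces $t>\frac12$, proving (1).

Now **rescale** by $(x,y)\mapsto(\frac{x}{an},\frac{y}{bn})$. We keep the name $S$ for the image, which is still sum-free. From now on, *lattice points* are the points of $\frac1{an}\mathbb Z\times\frac1{bn}\mathbb Z$. The grid $[n]^2$ becomes the set $G$ of lattice points in the rectangle $(0,\frac1a]\times(0,\frac1b]$. Put
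$$\ell(z)=z_1+z_2,\qquad \Sigma=\{z\in G:\ 1\le\ell(z)\le2\}.$$

The point $(1,1)$ now maximises the product of the coordinates over the convex hull of $S$. For $z\in S$, the derivative of this product at $(1,1)$ in the direction $z-(1,1)$ is $\ell(z)-2$. Therefore
$$\ell(z)\le2\quad\text{for all }z\in S. \tag{2}$$
It follows that $(1,1)$ is a convex combination of points of $S$ on the line $\ell=2$. So there are $u,v\in S$, possibly equal, with
$$\ell(u)=\ell(v)=2,\qquad u_1\le1,\qquad v_2\le1 .$$
Since $(\frac1a-1)(\frac1b-1)\ge0$, inequality (1) gives
$$\tfrac1a+\tfrac1b\le1+\tfrac1{ab}<3,\qquad\text{and hence}\qquad u_1+v_2=4-u_2-v_1>1. \tag{3}$$

### Step 2. Folding $S$ into the stripe

Define
$$A=\{z\in S:\ \ell(z)<1,\ z_1\ge u_1\},\qquad B=\{z\in S:\ \ell(z)<1,\ z_2\ge v_2\}.$$
Exchanging the two coordinates exchanges the roles of $(a,u,A)$ and $(b,v,B)$, so we may assume that $|A|\le|B|$.

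Call $z\in\Sigma$ a **hole** if neither $z$ nor $u-z$ belongs to $S$. Let $H$ be the set of holes.

**Lemma 2.** $\ |S|\le|\Sigma|-\frac12(|H|-1)$.

*Proof.* Let $z\in S\setminus A$ lie outside $\Sigma$. By (2) we have $\ell(z)<1$, so $z_1<u_1$ and $z_2<1\le u_2$. Thus $u-z\in G$ and $1<\ell(u-z)<2$, which gives $u-z\in\Sigma$. The point $u-z$ is not in $S$, because $S$ is sum-free. It is not a hole, because $z\in S$. Sending each such $z$ to $u-z$, and fixing the points of $S\cap\Sigma$, therefore injects $S\setminus A$ into $\Sigma\setminus H$. So
$$|S|\le|\Sigma|-|H|+|A| .$$

Next we show that $A+B\subseteq H$. Let $z\in A+B$. Then $z_1>u_1$, $z_2>v_2$ and $\ell(z)<2$. Hence $z_1<2-v_2=v_1$ and $z_2<2-u_1=u_2$, so $z\in G$. Also $\ell(z)>1$ by (3), so $z\in\Sigma$. We have $z\notin S$ because $S$ is sum-free, and $u-z\notin S$ because its first coordinate is negative. So $z$ is a hole.

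By (F2) and $|A|\le|B|$, we get $|H|\ge2|A|-1$, which also holds when $A$ is empty. Substituting $|A|\le\frac12(|H|+1)$ above proves the lemma. ∎

### Step 3. The area of the stripe

The region occupied by $\Sigma$ is the rectangle with two corners cut off. The corners are right isosceles triangles with legs $1$ and $\frac1a+\frac1b-2$. Both fit in the rectangle, since these lengths are at most $1$ by (3). Applying (F1) in the original coordinates gives
$$\frac{|\Sigma|}{n^2}=1-\frac{ab}2-\frac{ab}2\Big(\frac1a+\frac1b-2\Big)^2+O(1/n).$$
Put $g=\sqrt{ab}\le1$ and $d=(\sqrt a-\sqrt b)^2/g\ge0$. The main term equals
$$1-\tfrac12g^2-\tfrac12\big(2(1-g)+d\big)^2=\tfrac35-\tfrac52\big(g-\tfrac45\big)^2-2(1-g)d-\tfrac12d^2 .$$
Lemma 2 therefore gives
$$\frac52\Big(g-\frac45\Big)^2+2(1-g)d+\frac{|H|}{2n^2}\ \le\ \frac35-\frac{|S|}{n^2}+O(1/n). \tag{4}$$

The three terms on the left are nonnegative, so each is $O(\varepsilon)$. The first gives $g=\frac45+O(\sqrt\varepsilon)$, and the second then gives $d=O(\varepsilon)$. Since $g$ lies between $a$ and $b$, and $|a-b|\le2\sqrt d$, we conclude that
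$$a=\tfrac45+O(\sqrt\varepsilon),\qquad b=\tfrac45+O(\sqrt\varepsilon),\qquad |H|=O(\varepsilon n^2). \tag{5}$$

### Step 4. Descent

Put $r=\big(2+2\sqrt{2|H|}\,\big)/n$. Since $a,b>\frac12$, every open axis-parallel square of side $r$ contains more than $(\frac12rn-1)^2=2|H|$ lattice points. By (5), $r=O(\sqrt\varepsilon)$ and $\frac1a=\frac54+O(\sqrt\varepsilon)$. As $\varepsilon$ is small, we have $\frac65+r\le\frac1a$.

**Lemma 3.** *If $w\in S$ and $\ell(w)\le1-2r$, then there is $w'\in S$ with*
$$\ell(w')<\ell(w)+2r\qquad\text{and}\qquad w'_1<w_1-\tfrac15 .$$

*Proof.* Let $m=\min(w_1,\frac15)$. Consider the lattice points $q$ in the square
$$1+m<q_1<1+m+r,\qquad 1-m-2r<q_2<1-m-r .$$
They satisfy $2-2r<\ell(q)<2$. Both $q$ and $q-w$ lie in $\Sigma$, because
$$
\begin{aligned}
0<1-w_1&<q_1-w_1<q_1<\tfrac65+r\le\tfrac1a,\\
0\le1-2r-\ell(w)&<q_2-w_2<q_2<1\le\tfrac1b,\\
1\le2-2r-\ell(w)&<\ell(q-w)<\ell(q)<2 .
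\end{aligned}
$$
(The first line uses $m\le\frac15$, and the second uses $m\le w_1$.)

There are more than $2|H|$ choices of $q$, so we can choose one for which neither $q$ nor $q-w$ is a hole. Then:

* $q\in S$, because $q$ is not a hole and $u-q$ has negative first coordinate;
* $q-w\notin S$, because $q,w\in S$ and $S$ is sum-free;
* $w':=u-(q-w)\in S$, because $q-w$ is not a hole.

We have $\ell(w')=\ell(w)+2-\ell(q)<\ell(w)+2r$ and
$$0<w_1'=w_1+u_1-q_1<w_1-m .$$
In particular $m\ne w_1$, so $m=\frac15$, and $w'$ is as required. ∎

Suppose that some $w\in S$ has $\ell(w)\le1-10r$. We can then apply Lemma 3 five times in succession. This produces a point of $S$ whose first coordinate is less than $w_1-1<0$, which is impossible. Together with (2), this shows that
$$1-10r<\ell(z)\le2\qquad\text{for all }z\in S .$$

By (5), the original point $(x,y)$ corresponding to $z$ satisfies
$$x+y=(az_1+bz_2)n=\tfrac45\ell(z)\,n+O(\sqrt\varepsilon\,n).$$
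Since $r=O(\sqrt\varepsilon)$, Theorem 1 follows. ∎

## 3. Two remarks

**The maximum size.** Suppose that $n$ is large and $|S|\ge\frac35n^2$. Steps 1–3 apply with $\delta=0$, and the left side of (4) is nonnegative. Hence $|S|\le\frac35n^2+O(n)$, which is the theorem of Elsholtz and Rackham.

**The rate is optimal.** For $|\eta|\le\frac15$, the set
$$\left\{(x,y)\in[n]^2:\ (\tfrac45+\eta)n\le x+y<(\tfrac85+2\eta)n\right\}$$
is sum-free. By the computation in Step 3 with $a=b=\frac45+\eta$, it has $(\frac35-\frac52\eta^2)n^2+O(n)$ points. Let $K/n\le\delta\le\frac1{10}$, where $K$ is a large absolute constant, and take $\eta=\pm\frac12\sqrt\delta$. Both resulting sets have at least $(\frac35-\delta)n^2$ points. One extends above $x+y=\frac85n$, and the other below $x+y=\frac45n$, by at least $\frac12\sqrt\delta\,n-1$. So in this range of $\delta$, both bounds in Theorem 1 are best possible up to the value of $C$.
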